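\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hb}{\overline{\mathbb{H}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\title{Zero-Sum Hyperbolicity Preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
To study symmetric hyperbolic polynomials, Blekherman, Lindberg and Shu introduced linear maps that preserve the real-rootedness of polynomials whose roots sum to zero. They characterized the diagonal ones with values of degree at most four. We characterize all such maps, diagonal or not, in every degree. Apart from two families of rank at most three, the criterion is that a bivariate symbol has no critical point and at most one zero in a half-plane. We also show that, without diagonality, three is the largest degree in which every such map extends to a preserver on all polynomials. Finally, we prove that hyperbolicity of any symmetric form of degree $d\ge4$ can be tested at points with at most $\lfloor d/2\rfloor+1$ distinct entries, and that this number is optimal.
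\end{abstract}
\maketitle

\section{Introduction}
A real form $p$ in $n$ variables is \emph{hyperbolic} in the direction $v$ when $p(v)\ne0$ and its restriction to every real line parallel to $v$ is real-rooted. It is \emph{symmetric hyperbolic} when it is a symmetric polynomial and is hyperbolic in the direction $\vec1=(1,\dots,1)$.

Blekherman, Lindberg and Shu \cite{BLS} related these forms to linear maps of univariate polynomials. Write $\R[t]_n$ for the real polynomials of degree at most $n$, and $\R[t]_{n,0}$ for those with no $t^{n-1}$ term. A linear map on $\R[t]_n$ that preserves real-rootedness is a \emph{hyperbolicity preserver}, and such a map on $\R[t]_{n,0}$ is a \emph{0-sum hyperbolicity preserver}. The zero polynomial counts as real-rooted. A map into $\R[t]_d$ is \emph{diagonal} if it sends $t^{n-k}$ to a multiple of $t^{d-k}$ for $k\le d$, and to $0$ for $k>d$. By \cite[Theorem 1.6]{BLS}, diagonal 0-sum hyperbolicity preservers correspond to hyperbolic \emph{hook-shaped} forms. Here hook-shaped means a linear combination of the products $e_1^{d-k}e_k$ of elementary symmetric polynomials. The main theorem of that paper is the following, in which a root at $0$ may be given either sign.

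\begin{thm}[Theorem 1.8 of \cite{BLS}]\label{thm:BLS}
For $d\le4$, every diagonal 0-sum hyperbolicity preserver $T:\R[t]_{n,0}\to\R[t]_{d,0}$ extends to a diagonal hyperbolicity preserver. These maps are characterized by the condition that $T((t-1)^{n-1}(t+n-1))$ is real-rooted with $d-1$ roots of one sign. For $d\ge5$, an extension need not exist.
\end{thm}

Conjecture 2.1 of \cite{BLS} asks for the same characterization of diagonal maps in every degree. It is modeled on the theorem of P\'olya and Schur \cite{PS} for diagonal maps on $\R[t]_n$. On $\R[t]_n$ much more is known, since Borcea and Br\"and\'en \cite{BB} characterized all hyperbolicity preservers by a bivariate symbol. Recently Br\"and\'en \cite{Br} characterized the linear maps that preserve having all roots in an interval. These theorems concern maps defined on all polynomials of bounded degree. The existence of nonextendable maps shows that the 0-sum problem does not reduce to the Borcea--Br\"and\'en theorem by extension.

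A second line of work tests symmetric polynomials at points with few distinct entries. For nonnegativity this is the half-degree principle of Timofte \cite{Ti}, which Riener \cite{Ri} derived from the geometry of real-rooted polynomials with prescribed top coefficients. Riener and Schabert \cite{RS} treated general linear slices. Debus, Riener and Schabert \cite{DRS} obtained half-plane analogues related to the Grace--Walsh--Szeg\H{o} theorem. For hyperbolicity in degree $d$, \cite[Theorem 3.3]{BLS} shows that points with at most $d-1$ distinct entries suffice.

We remove both the bound on the degree and the diagonality assumption from the characterization in Theorem \ref{thm:BLS}. The result is a Borcea--Br\"and\'en theorem for $\R[t]_{n,0}$, and the conjectured criterion is its diagonal case. We then determine the degrees in which the extension property survives without diagonality. For symmetric forms that need not be hook-shaped, we find the optimal degree principle.

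\subsection{Main Results in Detail}
Throughout, $n\ge3$ and $\HH$ is the open upper half-plane. We write $a_k(f)$ for the coefficient of $t^{n-k}$ in $f\in\R[t]_n$.

\begin{definition}
Let $g_w(t)=(t-w)^{n-1}(t+(n-1)w)$. The \emph{symbol} of a linear map $T:\R[t]_{n,0}\to\R[t]$ is the polynomial $G_T(z,w)=T(g_w)(z)$.
\end{definition}

For $\sigma\ge0$ and $1\le j\le n-1$, we also put
\[
f_{j,\sigma}(t)=\Big(t-\sigma\sqrt{\tfrac{n-j}{j}}\Big)^{j}\Big(t+\sigma\sqrt{\tfrac{j}{n-j}}\Big)^{n-j}\in\R[t]_{n,0}.
\]

\begin{thm}\label{thm:main}
A linear map $T:\R[t]_{n,0}\to\R[t]$ is a 0-sum hyperbolicity preserver if and only if at least one of the following holds.
\begin{enumerate}
\item[(a)] Every polynomial in the range of $T$ is real-rooted.
\item[(b)] The restriction of $T$ to $\R[t]_{n-3}$ has rank at most one, and for each $\sigma\ge0$ every convex combination of $T(f_{1,\sigma}),\dots,T(f_{n-1,\sigma})$ is real-rooted.
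\item[(c)] $T$ has rank at least three, and there is a half-plane $\K\in\{\HH,-\HH\}$ such that, for every $z\in\HH$, the polynomial $w\mapsto G_T(z,w)$ has no critical point in $\K$ and vanishes at no more than one point of $\K\cup\{0\}$.
\end{enumerate}
\end{thm}

In case (a) the rank is at most two, because evaluation at $i$ is injective on the range. In case (b) it is at most three. So (c) alone characterizes the preservers of rank at least four. Case (b) includes $f\mapsto a_0(f)t^2+\beta(f)t+a_2(f)$ for an arbitrary linear functional $\beta$.

For the target space used in \cite{BLS}, the criterion takes a simpler form. Call $T:\R[t]_{n,0}\to\R[t]_{d,0}$ \emph{triangular} if $\deg T(t^n)=d$ and $\deg T(t^{n-k})\le d-k$ for $2\le k\le n$, where $\deg 0=-\infty$.

\begin{thm}\label{thm:tri}
Let $d\ge2$. A triangular map $T:\R[t]_{n,0}\to\R[t]_{d,0}$ is a 0-sum hyperbolicity preserver if and only if its restriction to $\R[t]_{n-2}$ is a hyperbolicity preserver and $T(g_w)$ is real-rooted for every $w\in\R$.

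Moreover, a 0-sum hyperbolicity preserver into $\R[t]_{d,0}$ is triangular whenever it has rank at least three and its range contains a polynomial of degree $d$.
\end{thm}

Specializing to diagonal maps gives the criterion of \cite[Conjecture 2.1]{BLS}.

\begin{cor}\label{cor:diag}
Let $d\ge2$, and let $T:\R[t]_{n,0}\to\R[t]_{d,0}$ be diagonal with $T(t^n)\ne0$. Then $T$ is a 0-sum hyperbolicity preserver if and only if $T(g_1)$ is real-rooted with $d-1$ roots of one sign.
\end{cor}

We call a 0-sum hyperbolicity preserver into $\R[t]_d$ \emph{extendable} if it is the restriction of a hyperbolicity preserver $\R[t]_n\to\R[t]_d$, not necessarily diagonal. Without diagonality, the threshold in Theorem \ref{thm:BLS} drops by exactly one.

\begin{thm}\label{thm:ext}
Let $n\ge3$ and $d\ge2$. All 0-sum hyperbolicity preservers $\R[t]_{n,0}\to\R[t]_{d,0}$ are extendable if and only if $d\le3$.
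\end{thm}

Our last result applies to all symmetric forms.

\begin{thm}\label{thm:half}
Let $p$ be a symmetric form of degree $d\ge4$ in $n$ variables with $p(\vec1)\ne0$. Then $p$ is symmetric hyperbolic if and only if $p(x+t\vec1)$ is real-rooted for every $x\in\R^n$ with at most $\lfloor d/2\rfloor+1$ distinct entries. For every $d\ge4$ and $n>\lfloor d/2\rfloor$, this number cannot be lowered.
\end{thm}

\section{Open Problems}
Theorem \ref{thm:ext} says in which degrees nonextendable maps exist, but it does not say which maps they are.

\begin{problem}
For $d\ge4$, find an explicit condition on $G_T$ that is equivalent to extendability of $T$.
\end{problem}

Our proof of Theorem \ref{thm:main} depends on the inclusion $\R[t]_{n-2}\subset\R[t]_{n,0}$, which has no counterpart for a general hyperplane.

\begin{problem}
On which other hyperplanes of $\R[t]_n$ do the preservers of real-rootedness admit a symbol criterion?
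\end{problem}

We do not address the two conjectures on sums of squares in \cite[Section 2]{BLS}.

\section{A Half-Degree Principle for Symmetric Hyperbolic Polynomials}
For $2\le k\le n$, a \emph{$k$-slice} is the set of monic real-rooted polynomials of degree $n$ with prescribed values of $a_1,\dots,a_k$. It is compact, since $a_1$ and $a_2$ determine the sum of the squares of the roots. The following perturbation comes from \cite{Ri,RS}.

\begin{lemma}\label{lem:slice}
Let $f$ lie in a $k$-slice $\mathcal S$ and have $m$ distinct roots. Write $f=qs$, where $s$ is monic and has these $m$ numbers as simple roots. If $m>k$, then $f+qr\in\mathcal S$ for all small $r\in\R[t]_{m-k-1}$. In particular, every extreme point of the convex hull of $\mathcal S$ has at most $k$ distinct roots.
\end{lemma}
\begin{proof}
The polynomial $s+r$ is real-rooted for small $r$, and $\deg(qr)<n-k$.
\end{proof}

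A nonreal root imposes two real linear conditions, so \cite[Theorem 2.8]{RS} would give Theorem \ref{thm:half} with $\lfloor d/2\rfloor+2$ entries. We save one entry by choosing an extremal root. This idea underlies the edge theorem of control theory \cite{BHL}, and a similar step appears in \cite[Theorem 2.2]{Br}.

\begin{proof}[Proof of the criterion in Theorem \ref{thm:half}]
Only sufficiency needs proof. Let $k=\lfloor d/2\rfloor\ge2$. We may assume that $n>k+1$. For $f=\prod(t-x_i)$, put $\Phi(f)(t)=p(x+t\vec1)$, and express its coefficients in $e_1(x),\dots,e_n(x)$. Since $d<2(k+1)$, no monomial contains two factors from $e_{k+1},\dots,e_n$. Hence $\Phi$ agrees with an affine map on each $k$-slice $\mathcal S$.

Every $\Phi(f)$ has leading term $p(\vec1)t^d$, so the roots of the polynomials in $\Phi(\mathcal S)$ form a compact set. Suppose it is not contained in $\R$, and let $z_0\in\HH$ be a point of it with largest imaginary part. The set $X=\{f\in\mathcal S:\Phi(f)(z_0)=0\}$ is compact. Let $f\in X$ be an extreme point of its convex hull.

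By hypothesis $f$ has at least $k+2$ distinct roots. With $q$ as in Lemma \ref{lem:slice}, we have $f+qr\in\mathcal S$ for small $r\in\R[t]_1$. Write
\[
\Phi(f+qr)(z)=\Phi(f)(z)+L_z(r),
\]
where $L_z:\R[t]_1\to\C$ is real-linear. Since $f$ is extreme, $L_{z_0}$ is injective, hence bijective. For all $z$ near $z_0$, the equation $L_z(r)=-\Phi(f)(z)$ therefore has a small solution. This contradicts the choice of $z_0$.
\end{proof}

\begin{proof}[Proof of optimality in Theorem \ref{thm:half}]
Multiplication by $e_1$ takes an example of degree $2k$ to one of degree $2k+1$, so let $d=2k$. Put $s=e_1(x)/n$, $y=x-s\vec1$ and $m_j=\frac1n\sum y_i^j$. Translation along $\vec1$ changes only $s$. By homogeneity, it suffices to study the roots in $s$ for $y$ on the sphere $\Sigma=\{m_1=0,\ m_2=1\}$. Let $\Sigma_k\subset\Sigma$ be the compact set of points with at most $k$ distinct entries. The limits below are uniform for $y\in\Sigma$ and bounded $v\in\C$.

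Suppose that $k=2$. On $\Sigma$ we have the identity behind Pearson's inequality,
\[
m_4-m_3^2-1=\frac1n\sum(y_i^2-m_3y_i-1)^2.
\]
This vanishes on $\Sigma_2$, and takes a value $2\delta>0$ at a point $y^*$ with three distinct entries. Let
\[
p_\epsilon=s^2(m_2-s^2)+2\epsilon m_3s+\epsilon^2\big(m_4-(1+\delta)m_2^2\big).
\]
For small $\epsilon>0$ it has two real roots near $\pm1$. With $s=\epsilon v$, we have $\epsilon^{-2}p_\epsilon\to v^2+2m_3v+m_4-1-\delta$. This quadratic has discriminant $4\delta$ on $\Sigma_2$ and $-4\delta$ at $y^*$. So for small $\epsilon$, the form $p_\epsilon$ is real-rooted over $\Sigma_2$ but not over $y^*$.

Suppose that $k\ge3$. By the Vandermonde determinant, $(m_3,\dots,m_{k+1}):\Sigma\to\R^{k-1}$ is a submersion at points with $k+1$ distinct entries. Since $\dim\Sigma_k\le k-2$, it takes a value $(c_3,\dots,c_{k+1})$ at some $y^*\in\Sigma$ that it does not take on $\Sigma_k$. Choose $\delta>0$ with $\sum_{j=3}^{k+1}(m_j-c_j)^2\ge2\delta$ on $\Sigma_k$. Put $u_j=m_j-c_js^j$, and define the form
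\[
p_\epsilon=(s^2-m_2)^2\prod_{j=2}^{k-1}\frac{s^2-j^2m_2}{1-j^2}
+2\epsilon(s^2-m_2)s^{k-3}u_{k+1}
+\epsilon^2\Big(\delta s^{2k}-\sum_{j=3}^ks^{2k-2j}u_j^2\Big).
\]
For small $\epsilon>0$ we have $p_\epsilon(\vec1)\ne0$, and $p_\epsilon$ has real roots near $\pm2,\dots,\pm(k-1)$. With $s=\sqrt{1+\epsilon v}$,
\[
\epsilon^{-2}p_\epsilon\to v^2+2(m_{k+1}-c_{k+1})v+\delta-\sum_{j=3}^k(m_j-c_j)^2.
\]
The discriminant is at least $4\delta$ on $\Sigma_k$ and equals $-4\delta$ at $y^*$. So the two roots near $1$ are real over $\Sigma_k$ and nonreal over $y^*$. The two roots near $-1$ are also real over $\Sigma_k$, because $p_\epsilon$ is an even function of $x$ and $\Sigma_k=-\Sigma_k$.
\end{proof}

\section{Linear Functionals on Zero-Sum Polynomials}
\subsection{Background on Hyperbolicity Preservers}
We extend all real-linear maps complex-linearly.

\begin{thm}[Theorem 2 of \cite{BB}]\label{thm:BB}
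A linear map $S:\R[t]_N\to\R[t]$ is a hyperbolicity preserver if and only if either its range has dimension at most two and consists of real-rooted polynomials, or $S((t-w)^N)(z)$ has no zero $(z,w)\in\HH\times\K$ for some $\K\in\{\HH,-\HH\}$.
\end{thm}

A diagonal map $S$ is a hyperbolicity preserver exactly when $S((t-1)^N)$ is zero or has only real roots of one sign \cite{PS,BB}.

We will repeatedly use a consequence of the partial fraction expansion of a logarithmic derivative. If a nonconstant $H\in\C[w]$ has no zero in $\HH$, then
\begin{equation}\label{eq:log}
\im\frac{H'(w)}{H(w)}<0
\end{equation}
for $w\in\HH$. If in addition $H$ has a nonreal zero, then \eqref{eq:log} also holds at every real $w$ with $H(w)\ne0$.

\begin{lemma}\label{lem:grace}
Let $\ell:\R[t]_N\to\C$ be real-linear. Suppose that $P(w)=\ell((t-w)^N)$ has degree $N$ and no zero in the closed half-plane $\Hb$. Then $\ell(h)\ne0$ for every nonzero real-rooted $h\in\R[t]_N$.
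\end{lemma}
\begin{proof}
Let $h=\prod_{i=1}^j(t-x_i)$. Then $\ell(h)$ is a symmetric multiaffine function of the $x_i$. The Grace--Walsh--Szeg\H{o} theorem \cite{RaS} says that each value of such a function on $\Hb^{\,j}$ is attained on the diagonal. So $\ell(h)=\ell((t-w)^j)$ for some $w\in\Hb$. This is a nonzero multiple of $P^{(N-j)}(w)$, which is nonzero by the Gauss--Lucas theorem.
\end{proof}

\subsection{A Coincidence Lemma and a Count of Zeros}
From now on, $U=\R[t]_{n-2}$, and $\M$ is the set of real-rooted polynomials in $t^n+U$. Those with distinct roots form a subset $\M^\circ$, which is connected, dense in $\M$ and open in $t^n+U$.

For a real-linear $\ell:\R[t]_{n,0}\to\C$, put
\[
G(w)=\ell(g_w),\qquad P(w)=\ell((t-w)^{n-2}),\qquad c=n(n-1).
\]
Direct computation gives
\begin{equation}\label{eq:g}
g_w=(1-w\partial_w)(t-w)^n=\sum_{k=0}^n(1-k)\binom nk(-w)^kt^{n-k},
\qquad G'(w)=-cwP(w).
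\end{equation}
Thus $\ell\mapsto G$ is a linear bijection onto the complex polynomials of degree at most $n$ with $G'(0)=0$. Note also that $\frac{m!}{n!}\partial_t^{n-m}$ sends $g_w$ to the corresponding polynomial of degree $m$.

The next lemma takes the place of the Grace--Walsh--Szeg\H{o} theorem when the sum of the roots is fixed.

\begin{lemma}\label{lem:coin}
Suppose that $P$ has degree $n-2$ and no zero in $\Hb$. For every $f\in\M$, there are $a\in\R$ and $\lambda\ge0$ with $\ell(f)=G(a)-\lambda P(a)$.
\end{lemma}
\begin{proof}
The closed set $X=\{h\in\M:\ell(h)=\ell(f)\}$ is bounded. Otherwise a limit of polynomials $h/\|h\|$ would be a nonzero real-rooted element of $U\cap\ker\ell$, contrary to Lemma \ref{lem:grace}. Choose $h\in X$ whose largest root is maximal, and let $x_1\le\dots\le x_n$ be its roots.

Suppose that $x_2<x_{n-1}$. Write $h=qs$ with
\[
s=(t-x_1)(t-x_2)(t-x_{n-1})(t-x_n).
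\]
By counting dimensions, there is a nonzero $r\in\R[t]_2$ with $\ell(qr)=0$. By Lemma \ref{lem:grace}, $r$ is not real-rooted, so we may assume that $r>0$ on $\R$. For small $\epsilon>0$, the quartic $s-\epsilon r$ is negative at $x_1$ and $x_n$. It is positive at $(x_2+x_{n-1})/2$ and near $\pm\infty$. So it has four real roots, one of which exceeds $x_n$. Since $q(s-\epsilon r)\in X$, this is a contradiction.

Therefore $x_2=\dots=x_{n-1}=a$ for some $a$. The roots sum to zero, so $h=g_a-\lambda(t-a)^{n-2}$ with $\lambda=(a-x_1)(x_n-a)\ge0$.
\end{proof}

\begin{lemma}\label{lem:count}
Suppose that $P$ is nonconstant and has no zero in $\Hb$, and that $G$ has no real zero. Then $0\notin\ell(\M)$ if and only if $G$ has at most one zero in $\HH$.
\end{lemma}
\begin{proof}
By \eqref{eq:g}, the zeros of $G$ in $\HH$ are simple. Let $m=\deg G=\deg P+2$. For $\lambda\ge0$, the polynomial $G-\lambda P$ has degree $m$. As $\lambda\to\infty$, exactly $m-2$ of its zeros tend to those of $P$, and the other two are asymptotic to $\pm i\sqrt{m\lambda/c}$. So for large $\lambda$ it has one zero in $\HH$ and none on $\R$.

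Suppose that it has a real zero $a$ for some $\lambda$, necessarily positive. Then
\[
(G-\lambda P)'(a)=-P(a)\zeta,\qquad \zeta=ca+\lambda\frac{P'(a)}{P(a)},
\]
and $\im\zeta<0$ by \eqref{eq:log}. The zero is therefore simple, and it moves with velocity $dw/d\lambda=-1/\zeta$, which has negative imaginary part. Hence such values of $\lambda$ are isolated, and at each of them the number of zeros in $\HH$ strictly decreases. We conclude that $G$ has at least two zeros in $\HH$ if and only if
\begin{equation}\label{eq:cross}
G(a)=\lambda P(a)\quad\text{for some }a\in\R,\ \lambda\ge0.
\end{equation}

If \eqref{eq:cross} holds, then $\ell$ vanishes at $g_a-\lambda(t-a)^{n-2}\in\M$. Conversely, let $\ell(f)=0$ with $f\in\M$. If $m=n$, then Lemma \ref{lem:coin} gives \eqref{eq:cross}. If $m<n$, then $\ell=\ell_1\circ\frac{m!}{n!}\partial_t^{n-m}$, where $\ell_1$ is the functional on $\R[t]_{m,0}$ with the same polynomial $G$. Since $f^{(n-m)}$ is real-rooted, the previous case applies to $\ell_1$ and shows that $G$ has at least two zeros in $\HH$.
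\end{proof}

\subsection{A Grace Theorem for Zero-Sum Polynomials}
We now allow $G$ and $P$ to have real zeros. Call $\ell$, or $G$, \emph{admissible} if $P$ has no zero in $\HH$ and has at least one nonreal zero.

The coefficients of $P$ span $\ell(U)$ over $\R$. So $\ell(U)=\C$ exactly when $P$ is not a complex multiple of a real polynomial. In particular, $\ell(U)=\C$ for admissible $\ell$, and $\ell(U)=\C$ implies that $P$ has a nonreal zero.

\begin{thm}\label{thm:grace}
Let $\ell$ be admissible. Then $0\notin\ell(\M^\circ)$ if and only if $G$ vanishes at no more than one point of $\HH\cup\{0\}$.
\end{thm}
\begin{proof}
We first record that if $G=(w-a)^\mu K$ with $a\in\R$, $\mu\ge1$ and $K(a)\ne0$, then
\begin{equation}\label{eq:K}
\im\frac{K'(a)}{K(a)}<0.
\end{equation}
Indeed, \eqref{eq:log} applies at $a$ to $H=G'/(w-a)^{\mu-1}=\mu K+(w-a)K'$. Moreover $H(a)=\mu K(a)$ and $H'(a)=(\mu+1)K'(a)$.

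\emph{Necessity.} Suppose that $0\notin\ell(\M^\circ)$. We use the operators $1\pm\epsilon\partial$, with $\epsilon>0$, as in Nuij \cite{Nu}. They preserve real-rootedness, lower the multiplicity of each real zero by one, and create only simple zeros when applied to a real-rooted polynomial. So $S_\epsilon=(1-\epsilon^2\partial_t^2)^n$ maps $\M$ into $\M^\circ$. By \eqref{eq:log}, they create no new zero in $\Hb$ when applied to a polynomial with a nonreal zero and no zero in $\HH$. The result then has the same two properties.

Let $G_\epsilon$ and $P_\epsilon$ belong to $\ell\circ S_\epsilon$. It follows that $P_\epsilon=(1-\epsilon^2\partial_w^2)^nP$ has no zero in $\Hb$. Also $\ell\circ S_\epsilon$ has no zero on $\M$, so $G_\epsilon$ has no real zero. By Lemma \ref{lem:count}, $G_\epsilon$ has at most one zero in $\HH$, counted with multiplicity. Letting $\epsilon\to0$ gives the same for $G$.

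It remains to treat $G=w^\mu K$ with $\mu\ge1$ and $K(0)\ne0$. Since $\deg G_\epsilon=\deg G$, we can factor $G_\epsilon=J_\epsilon K_\epsilon$ with $J_\epsilon\to w^\mu$ and $K_\epsilon\to K$. From $G_\epsilon'(0)=0$ and \eqref{eq:K}, we get
\[
\im\frac{J_\epsilon'(0)}{J_\epsilon(0)}=-\im\frac{K_\epsilon'(0)}{K_\epsilon(0)}>0
\]
for small $\epsilon$. So $J_\epsilon$ has a zero in $\HH$, and $K_\epsilon$ has none. Hence $G$ has no zero in $\HH$.

\emph{Sufficiency.} Suppose that $G$ vanishes at no more than one point of $\HH\cup\{0\}$. Since $\ell(U)=\C$, a zero of $\ell$ on $\M^\circ$ would persist under all small perturbations of $\ell$. It therefore suffices to approximate $G$ by polynomials that satisfy the hypotheses of Lemma \ref{lem:count} and have at most one zero in $\HH$.

If $G(0)=0$, write $G=w^2L$, where $L$ has no zero in $\HH$. Take
\[
\widetilde G(w)=w^2L(w+i\epsilon)+\eta^2L(i\epsilon),\qquad \epsilon,\eta>0.
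\]
By the Gauss--Lucas theorem, $\widetilde G'/w$ has no zero in $\Hb$. For fixed $\epsilon$ and $\eta\to0$, two zeros of $\widetilde G$ are asymptotic to $\pm i\eta$, and the others lie in $-\HH$. This is the required approximation.

If $G(0)\ne0$, consider $G_1=G+\epsilon wG'$ for small $\epsilon>0$. It has the same degree as $G$, and $G_1(0)\ne0$. Its derivative $(1+\epsilon)G'+\epsilon wG''$ vanishes at $0$. The derivative has no zero in $\HH$, because there $\im(G''/G')<0<\im(-1/w)$. It has a nonreal zero by continuity. So $G_1$ is admissible.

Let $a$ be a real zero of $G$ of multiplicity $\mu$. By \eqref{eq:K}, we have $\im(G'/G)<0\le\im(-1/w)$ at all points of $\Hb\setminus\{a\}$ in a fixed neighborhood of $a$. So $G_1$ does not vanish at these points, and it vanishes to order exactly $\mu-1$ at $a$. All remaining zeros of $G_1$ are close to nonreal zeros of $G$. Thus $G_1$ still has at most one zero in $\HH$.

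After finitely many such steps, we reach an admissible polynomial, arbitrarily close to $G$, with no real zero and at most one zero in $\HH$. Finally, replace its polynomial $P(w)$ by $P(w+i\eta)$ for small $\eta>0$, and keep its value at $0$.
\end{proof}

Complex conjugation of $\ell$ gives the same theorem with $-\HH$ in place of $\HH$.

\section{0-Sum Hyperbolicity Preservers}
\subsection{The Characterization}
For a linear map $T:\R[t]_{n,0}\to\R[t]$ and $z\in\HH$, let $\ell_z(f)=T(f)(z)$. The polynomials belonging to $\ell_z$ are $G_T(z,\cdot)$ and $P_T(z,\cdot)$, where $P_T(z,w)=T((t-w)^{n-2})(z)$.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(i)] If $T(f)$ is real-rooted for all $f\in\M^\circ$, then $T$ is a 0-sum hyperbolicity preserver.
\item[(ii)] Let $T$ be a 0-sum hyperbolicity preserver that fails condition (a). Then $T(h)\ne0$ if $h\in\M^\circ$, and also if $h$ has degree $n-2$ and $n-2$ distinct real roots.
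\item[(iii)] A real linear functional on $\R[t]_{n,0}$ with no zero on $\M^\circ$ lies in $\Span(a_0,a_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h\in U$ be monic with $n-2$ distinct real roots, and let $f\in t^n+U$. Counting sign changes shows that $f-Lh\in\M^\circ$ for large $L>0$. Hence the multiples of elements of $\M^\circ$ are dense among the real-rooted elements of $\R[t]_{n,0}$. This proves (i).

If $T(h)=0$ for such an $h$, then $T(f)=T(f-Lh)$ is real-rooted for all $f\in t^n+U$. By scaling and taking limits, (a) holds. If $T(h)=0$ with $h\in\M^\circ$, then $\epsilon T(f)=T(h+\epsilon f)$ is real-rooted for every $f$ and small $\epsilon$, so again (a) holds. This proves (ii).

For (iii), suppose that the largest index $k$ for which $a_k$ occurs in the functional is at least $3$. Polynomials in $\M$ with exactly $k$ nonzero roots, of which one or two are positive, give both signs of $a_k$. After dilating their roots, we see that the functional takes both signs on $\M$. So it has a zero on the connected dense subset $\M^\circ$.
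\end{proof}

For nonreal $w$ and $N\ge1$, let $E_N(w)\subset\R[t]_N$ be the plane spanned by the real and imaginary parts of $(t-w)^N$. The roots of a nonzero element of $E_N(w)$ solve an equation $((t-w)/(t-\bar w))^N=\omega$ with $|\omega|=1$. So this element has simple real roots and degree at least $N-1$. All nearby polynomials in $\R[t]_N$ also have simple real roots.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (a) is clearly sufficient.

Suppose that $T$ has rank at most one on $\R[t]_{n-3}$. The set $\M$ is the union of the $2$-slices $\M_\sigma=\{f\in\M:a_2(f)=-n\sigma^2/2\}$. Each is the continuous image of a connected sphere or of a point. By Lemma \ref{lem:slice}, its convex hull is the convex hull of the $f_{j,\sigma}$. The image $T(\M_\sigma)$ is a connected subset of a line, so it is convex. It therefore equals the convex hull of the $T(f_{j,\sigma})$. So such a map is a preserver if and only if (b) holds.

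Next suppose that (c) holds. Then $P_T$ has no zero on $\HH\times\K$. Fix $w\in\K$. The holomorphic function
\[
z\longmapsto P_T(z,\bar w)/P_T(z,w)
\]
has modulus at most one on $\HH$, with equality exactly when $P_T(z,\cdot)$ has no nonreal zero. Since $T(U)$ contains two independent polynomials, $\ell_z(U)=\C$ for some $z\in\HH$. The modulus is less than one there, and hence everywhere by the maximum principle. So Theorem \ref{thm:grace}, for the half-plane $\K$, applies to every $\ell_z$. It gives $T(f)(z)\ne0$ for all $f\in\M^\circ$ and $z\in\HH$. By Lemma \ref{lem:basic}(i), $T$ is a preserver.

Finally, let $T$ be a preserver that fails (a) and has rank at least two on $\R[t]_{n-3}$. Then $n\ge4$, and we must prove (c). Fix $z\in\HH$, and note that $\ell_z(f)=0$ implies $T(f)=0$ for real-rooted $f$.

We claim that $\ell_z(\R[t]_{n-3})=\C$. Otherwise $\ell_z$ vanishes on a hyperplane $V$ of $\R[t]_{n-3}$. Since $V$ meets $E_{n-3}(i)$ nontrivially, it is spanned by real-rooted polynomials. Then $T(V)=0$, which contradicts the assumption on the rank.

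It follows that $\ker\ell_z$ contains a polynomial $h_0$ of degree $n-2$. Let $w\in\HH$. If $\ker\ell_z$ contained a nonzero $h\in E_{n-2}(w)$, then $h+\epsilon h_0$ would contradict Lemma \ref{lem:basic}(ii) for small $\epsilon\ne0$. So $\ell_z$ is injective on $E_{n-2}(w)$. Writing $(t-w)^{n-2}=u+iv$ with $u,v\in U$, we obtain
\[
|P_T(z,w)|^2-|P_T(z,\bar w)|^2=4\im\big(\ell_z(u)\overline{\ell_z(v)}\big)\ne0.
\]
This difference has constant sign on the connected set $\HH\times\HH$. Hence $P_T$ has no zero on $\HH\times\K$ for one choice of $\K$. By \eqref{eq:g}, this is the condition on critical points. Since $\ell_z(U)=\C$, Lemma \ref{lem:basic}(ii) and Theorem \ref{thm:grace} give the condition on zeros. If $T$ had rank two, its range would be $T(E_{n-2}(i))$ and (a) would hold. So the rank is at least three.
\end{proof}

\subsection{Triangular and Diagonal Maps}
We will use the fact that if $t^d+b_2t^{d-2}+\dots+b_d$ is real-rooted, then the squares of its roots sum to $-2b_2$. Therefore
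\begin{equation}\label{eq:bound}
b_2\le0,\qquad |b_j|\le\tbinom dj|2b_2|^{j/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
The two conditions are clearly necessary. Assume that they hold, and scale so that $T(t^n)$ is monic. The case $T(U)=0$ is immediate. Otherwise $T(g_w)$ is unbounded in $w$, and \eqref{eq:bound} forces $B=T(t^{n-2})$ to have degree $d-2$. If $\dim T(U)=1$, then $T$ depends only on $a_0$ and $a_2$. In that case $T(\M)=\{T(g_w):w\in\R\}$, and we are done.

So let $\dim T(U)\ge2$. Then $T$ has rank at least three, and we verify (c). We first show that $P_T$ has no zero on $\HH\times\K$ for some $\K$. By Theorem \ref{thm:BB}, we only need to consider the case where $T(U)$ is a plane of real-rooted polynomials. Then $T(\R[t]_{n-3})$ is spanned by one polynomial $C$. The quotient $B/C$ takes no real value on $\HH$, so it maps $\HH$ into $\HH$ or into $-\HH$. This forces $\deg C=d-3$. By triangularity we may take $C=T(t^{n-3})$, and $P_T=B(z)-(n-2)wC(z)$ has the required property.

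Let $m=\deg_wG_T$. The polynomials $B$ and $T(t^{n-m})$ are nonzero and real-rooted. For $z\in\HH$, the $m-2$ zeros of $P_T(z,\cdot)$ thus move continuously in $\C\setminus(\K\cup\{0\})$. Their product is a constant multiple of $B(z)/T(t^{n-m})(z)$. Along a large semicircle in $\HH$, its argument changes by at most $(m-2)\pi$. So $\deg T(t^{n-m})\ge d-m$, and equality holds by triangularity. Consequently
\[
Q(u)=\lim_{z\to\infty}z^{-d}G_T(z,zu)
\]
has degree exactly $m$, and $Q(0)=1$. It is real-rooted, since $t^dQ(1/t)$ is the limit of $w^{-d}G_T(wt,w)$ as $w\to+\infty$.

For $z\in\HH$, the polynomial $G_T(z,\cdot)$ has degree $m$ and no real zero. So the number of its zeros in $\K$ does not depend on $z$. Letting $z=iy$ with $y\to\infty$, we see that it equals the number of zeros $u$ of $Q$ with $iu\in\K$, counted with multiplicity. If there were two, Rolle's theorem would give a zero $u$ of $Q'$ with $iu\in\K$. Then $G_T(iy,\cdot)$ would have a critical point in $\K$ for large $y$, which is impossible. This proves (c).

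For the last assertion, write $T(f)=\sum_j\beta_j(f)t^{d-j}$ with $\beta_0\ne0$. We claim that $\beta_0,\beta_2\in\Span(a_0,a_2)$. Suppose first that they are independent. Then neither vanishes at a point of $\M^\circ$, since $\beta_0\beta_2\le0$ on a neighborhood of that point in $\R[t]_{n,0}$. Suppose instead that $\beta_2$ is a multiple of $\beta_0$. Then \eqref{eq:bound} bounds each $|\beta_j|$ by a multiple of $|\beta_0|$ near $\M^\circ$, so $\beta_0$ has no zero on $\M^\circ$ by Lemma \ref{lem:basic}(ii). In both cases Lemma \ref{lem:basic}(iii) proves the claim.

Thus $\beta_0(g_w)$ has degree $0$ or $2$ in $w$, and $\beta_2(g_w)$ has degree at most $2$. If $\deg\beta_0(g_w)=2$, then \eqref{eq:bound} gives $\deg\beta_j(g_w)\le2$ for all $j$, and $T$ has rank at most two. So $\beta_0(g_w)$ is a nonzero constant, and \eqref{eq:bound} gives $\deg\beta_j(g_w)\le j$. By \eqref{eq:g}, this says that $T$ is triangular.
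\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diag}]
Put $q=T(g_1)$ and $Q(u)=u^dq(1/u)$, so that $G_T(z,w)=z^dQ(w/z)$. All $T(g_w)$ are real-rooted if and only if $q$ is. Assume this, and assume that $Q$ is nonconstant, as the constant case is trivial.

Since $Q(0)\ne0$ and $Q'(0)=0$, the polynomial $Q$ has zeros of both signs. By Rolle's theorem, $Q'(u)/u$ has one fewer positive zero and one fewer negative zero than $Q$. By \eqref{eq:g} and the P\'olya--Schur criterion, $T|_U$ is a hyperbolicity preserver exactly when the zeros of $Q'(u)/u$ have one sign. This happens exactly when $q$ has $d-1$ roots of one sign. Now apply Theorem \ref{thm:tri}.
\end{proof}

\subsection{Extendability in Degree at Most Three}
\begin{lemma}\label{lem:ranktwo}
Every 0-sum hyperbolicity preserver of rank at most two is extendable.
\end{lemma}
\begin{proof}
If (a) holds, send $t^{n-1}$ to $0$. Otherwise $T$ has rank two, and its range contains two independent polynomials that are not real-rooted. For each of them, say $h$, the condition $T(f)\in\R h$ defines a hyperplane. It misses $\M^\circ$ by Lemma \ref{lem:basic}(ii). By Lemma \ref{lem:basic}(iii), we get $T=a_0A-a_2B$, where $A+\rho B$ is real-rooted for all $\rho\ge0$.

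After dividing by a real-rooted common factor, we may assume that $A$ and $B$ are coprime. Regard them as binary forms of degree $m=\max(\deg A,\deg B)$. All preimages of $(0,\infty)$ under $-A/B$ lie on the real projective line, so none of them is a critical point. They therefore form $m$ disjoint open arcs $I_1,\dots,I_m$, each mapped bijectively onto $(0,\infty)$.

Choose a real form $C$ of degree $m$ with one zero in each of the $m$ gaps between these arcs. Take this zero in the interior of the gap unless the gap is a point. A gap that is a point is a multiple zero of $A$ or of $B$. So $|AB|/C^2$ is bounded on the arcs, and we can scale $C$ to get $2|AB|<C^2$ there. Put
\[
\widehat T=a_0A+a_1C-a_2B.
\]

By density, it suffices to check $\widehat T$ on real-rooted $f$ with $a_0=1$ and $a_1a_2\ne0$. These satisfy $a_1^2\ge2a_2$. Let $\xi_j\in I_j$ be the zeros of $A+|a_2|B$. At $\xi_j$, the value of $(A-a_2B)^2$ is $0$ if $a_2<0$, and is $4a_2|AB|<a_1^2C^2$ if $a_2>0$. So $\widehat T(f)/C$ has the sign of $a_1$ at every $\xi_j$. As $C$ has exactly one simple zero between cyclically consecutive points $\xi_j$, the form $\widehat T(f)$ has a zero between them too. Hence it has $m$ real zeros.
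\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext} for $d\le3$]
By Lemma \ref{lem:ranktwo}, we may assume that $d=3$ and $T$ is surjective. By Theorem \ref{thm:tri}, $T$ is triangular. Scaling $T$ and dilating the roots of the input by a nonzero real factor do not affect extendability. Using \eqref{eq:bound} for the sign of the $w^2z$ term, we may therefore assume that
\[
G_T(z,w)=A(z)-w^2(z-\mu)+2\nu w^3,\qquad \nu>0,
\]
where $A$ is a monic real-rooted cubic. Let $M$ be the diagonal matrix of its roots. Let $\mathcal C$ be the compact convex set of real positive semidefinite $3\times3$ matrices $C$ with $\tr C=1$ and $\tr(MC)=\mu$. We will use Newton's inequality $c_1^2\ge3c_0c_2$ for a real-rooted cubic $y^3+c_2y^2+c_1y+c_0$.

We claim that $\mathcal C$ contains a positive definite matrix. If not, the roots of $A(\mu+y)=y^3+c_2y^2+c_1y+c_0$ have one sign and are not all zero. So $c_2\ne0$, $c_1\ge0$ and $c_0c_2\ge0$. Newton's inequality for $G_T(\mu+y,w)$ gives $(c_1-w^2)^2\ge6\nu c_2w^3$. Take $w$ with the sign of $c_2$ and $w^2=c_1+\epsilon$. Then $\epsilon^2\ge6\nu|c_2|\epsilon^{3/2}$, which fails for small $\epsilon>0$.

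For positive definite $C\in\mathcal C$, let $B=\sqrt{\det C}\,C^{-1}$. Its adjugate is $C$ and its determinant is $\sqrt{\det C}$. The polynomial $F=\det(zI-M-wB)$ has no zero on $\HH\times(-\HH)$, and expanding it gives
\begin{equation}\label{eq:F}
F-w\partial_wF=A(z)-w^2(z-\mu)+2\sqrt{\det C}\,w^3.
\end{equation}
Suppose that $\det C=\nu^2$. By \eqref{eq:g} and Theorem \ref{thm:BB}, the formula $\widehat T((t-w)^n)(z)=F(z,w)$ then defines the desired extension.

The set $\mathcal C$ is a bounded section of the positive semidefinite cone by an affine space of positive dimension, so it also contains a singular matrix. Thus it remains to show that $\nu\le\nu_*=\max_{\mathcal C}\sqrt{\det C}$. At a maximizer, the Lagrange condition for $\log\det$ gives $B\in\Span(I,M)$.

If $B$ is scalar, then $C=I/3$ and $\nu_*^2=1/27$. The cubic $t^3-t+2\nu=\lim_{w\to\infty}w^{-3}G_T(wt,w)$ is real-rooted, so $\nu^2\le1/27$. If $B$ is not scalar, then $M+aB=z_0I$ for some real $z_0$ and $a\ne0$. Now \eqref{eq:F} gives
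\[
G_T(z_0+y,a)=y^3+a\tr(B)y^2+2(\nu-\nu_*)a^3.
\]
Newton's inequality yields $0\ge6a^4\tr(B)(\nu-\nu_*)$, so $\nu\le\nu_*$.
\end{proof}

\subsection{A Nonextendable Map}
\begin{proof}[Proof of Theorem \ref{thm:ext} for $d\ge4$]
For $f\in\R[t]_{n,0}$, write $h=\frac6{n!}f^{(n-3)}=b_0t^3+b_2t+b_3$. Define
\[
T(f)=h(1)\,t^2+(24b_0+14b_2+9b_3)\,t+h(2)\in\R[t]_2\subset\R[t]_{d,0}.
\]
This map has rank three, and its symbol is
\[
G_T(z,w)=(w-1)^2(2w+1)z^2+6(w-1)(w-2)(3w+2)z+2(w-2)^2(w+1).
\]

Let $\Delta(b_2,b_3)$ be the discriminant of $T(f)$ when $b_0=1$. Its quadratic part $188b_2^2+240b_2b_3+77b_3^2$ is positive definite, so the set $\{\Delta<0\}$ is convex. The region where $h$ is real-rooted is bounded by the curve $(-3w^2,2w^3)$. On this curve,
\[
\Delta=4(w-1)^2(w-2)^2(77w^2+102w+34)\ge0.
\]
On the other hand, $\Delta(-\frac{15}2,9)=-20$, and $t^3-\frac{15}2t+9$ is not real-rooted. So $\{\Delta<0\}$ lies outside the region, and $T$ is a 0-sum hyperbolicity preserver.

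Suppose that a hyperbolicity preserver $\widehat T:\R[t]_n\to\R[t]$ extends $T$, and put $F(z,w)=\widehat T((t-w)^n)(z)$. By \eqref{eq:g}, $F-w\partial_wF=G_T$. Therefore
\[
F=(1-w)^3z^2+\Lambda(w)z+(2-w)^3+wE(z)
\]
for a cubic $\Lambda$ and a polynomial $E$.

For real $a$, all real linear combinations of $F(\cdot,a)$ and $G_T(\cdot,a)$ are real-rooted, since they lie in $\widehat T((t-a)^{n-1}\R[t]_1)$. As $G_T(z,2)=5z^2$, this forces $F(0,2)=0$, so $E(0)=0$. As $G_T(z,1)=4$, it forces $\deg F(\cdot,1)\le1$, so $\deg E\le1$. We may thus absorb $wE(z)$ into $\Lambda(w)z$.

By Theorem \ref{thm:BB}, there is a half-plane $\K$ such that, for $w\in\K$, the two zeros $z_1,z_2$ of $F(\cdot,w)$ lie outside $\HH$. Hence neither of the rational functions
\[
\frac{\Lambda(w)}{(1-w)^3}=-(z_1+z_2),\qquad
\frac{\Lambda(w)}{(2-w)^3}=-\Big(\frac1{z_1}+\frac1{z_2}\Big)
\]
has an imaginary part that changes sign on $\K$. Their real poles must therefore be simple. So $(w-1)^2(w-2)^2$ divides the cubic $\Lambda$, which is a contradiction.
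\end{proof}

\end{document}
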